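\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\dist}{dist}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}
\title{On Geodetic Graphs and Tropical Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ore asked for a description of the \emph{geodetic} graphs, those in which shortest paths are
unique. We prove that every rational tropical plane, that is, every rational valuation of a
uniform matroid of rank $3$, gives rise to a $2$-connected geodetic graph. We also characterize
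the graphs that come from tropical planes: they consist of trees, every two joined by one edge,
and every four spanning a geodetic graph. As an application we construct, for infinitely many
$v$, exponentially many $2$-connected geodetic graphs on $v$ vertices in which every degree is
$3$ or $4$. The method cannot do better, since its only regular graphs of degree at least $3$
are cliques and flag graphs of projective planes. Finally, we answer a question of Etgar and
Linial by exhibiting $2$-connected geodetic graphs of diameter $3$ and large minimum degree.
\end{abstract}

\section{Introduction}
Our graphs are simple and, apart from one auxiliary tree, finite. We write $\dist_G$ for distance
in $G$, $\delta(G)$ for the minimum degree, and $|W|$ for the length of a walk $W$. A
\emph{geodesic} is a shortest path, and $G$ is \emph{geodetic} if every two vertices are joined
by exactly one geodesic. This property can be checked block by block \cite{SW}, so the objects of
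interest are the $2$-connected geodetic graphs, or \emph{geodetic blocks}.

The problem of describing these graphs goes back to Ore \cite{Ore}. Much is known in the planar
case \cite{SW} and in diameter $2$ \cite{Stemple74,BB}. Beyond that, the basic classification
result concerns subdivisions of cliques.

\begin{theorem}[Plesn\'ik \cite{Plesnik77}, Stemple \cite{Stemple79}; for $n=4$ see \cite{SW}]
\label{thm:stemple}
A subdivision of $K_n$, $n\ge4$, is geodetic if and only if there are numbers
$X_a\in\{\frac12,\frac32,\frac52,\dots\}$ such that every edge $ab$ is replaced by a path of
length $X_a+X_b$.
\end{theorem}

Further constructions appear in \cite{Bosak,PS82,Plesnik84,Hic,StW}. Most of them produce
vertices of degree $2$, and examples with $\delta\ge3$ are scarce. One source is the \emph{flag
graph} of a finite linear space. Its vertices are the points $a$ and the incident point-line
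pairs $(a,L)$, where $(a,L)$ is adjacent to $a$ and to all other pairs $(b,L)$. Projective and
affine planes yield in this way geodetic blocks of diameter $4$ and $5$ \cite{Bridgland,SOA,EL}.
All the published examples with $\delta\ge 3$ that we know of have diameter at most $5$, so only
finitely many of them have a given maximum degree. Stober and Wei\ss\ \cite{StW} listed the
geodetic blocks with at most $25$ vertices, and found just $149$. Etgar and Linial \cite{EL}
proved that geodetic blocks with $\delta\ge3$ are $3$-connected, and posed the following problems.

\begin{problem}\label{prob:three}
Can a geodetic block with $\delta\ge3$ have diameter $3$?
\end{problem}
\begin{problem}\label{prob:large}
How large can the diameter and the girth of a geodetic block with $\delta\ge3$ be?
\end{problem}
\begin{problem}\label{prob:cubic}
Are there cubic geodetic blocks other than $K_4$, the Petersen graph and the flag graph of the
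Fano plane? Are there infinitely many?
\end{problem}

Our main result extends Theorem~\ref{thm:stemple} to graphs in which the vertices of the clique
are replaced by trees. Let $P$ be a set of at least four \emph{indices}. A graph $G$ is a
\emph{tree arrangement} on $P$ if its vertices are partitioned into induced trees $T_a$, $a\in P$,
such that
\begin{itemize}
\item exactly one edge joins $T_a$ to $T_b$; we denote it $y_{ab}y_{ba}$, with $y_{ab}\in T_a$;
\item every leaf of $T_a$ is one of the vertices $y_{ab}$.
\end{itemize}
Such a graph is $2$-connected, since after deleting a vertex of $T_a$ each remaining piece of
$T_a$ is still joined to the other trees. Any three trees span a unique cycle $C_{abc}$, which we
call a \emph{basic cycle}. For $Q\subseteq P$ let $G_Q$ be the union of the basic cycles with
indices in $Q$. Thus $G_P=G$, and $G_Q$ is a subdivision of $K_4$ when $|Q|=4$.

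A \emph{tropical plane} on $P$ is a real function $p$ on the $3$-subsets of $P$ such that for all
distinct $a,b,c,d,e$ the largest of the three numbers
\begin{equation}\label{eq:plucker}
p(abc)+p(ade),\qquad p(abd)+p(ace),\qquad p(abe)+p(acd)
\end{equation}
occurs at least twice. These are the valuated uniform matroids of rank $3$ of Dress and Wenzel
\cite{DW}, and they parametrize the two-dimensional tropical linear spaces \cite{Speyer}. For
example, $p(abc)=\deg\det(v_a,v_b,v_c)$ is a tropical plane whenever the $v_a$ are vectors of three
polynomials, any three of them independent. Herrmann, Jensen, Joswig and Sturmfels \cite{HJJS}
showed that tropical planes correspond to compatible systems of metric trees, and that for large
$|P|$ most of them do not come from vectors. In Section~\ref{sec:tropical} we glue their trees into
a graph $\Gamma(p)$. This requires a positivity and an integrality condition, and we call $p$
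\emph{admissible} if both hold.

\begin{theorem}\label{thm:main}
For every admissible tropical plane $p$, the graph $\Gamma(p)$ is a geodetic block. Every rational
tropical plane becomes admissible after multiplication by a suitable positive integer and addition
of a constant. Moreover, the following are equivalent for a tree arrangement $G$ on $P$.
\begin{enumerate}
\item[(a)] $G_Q$ is geodetic for every $Q\subseteq P$ with $|Q|=4$.
\item[(b)] $G_Q$ is geodetic for every $Q\subseteq P$ with $|Q|\ge4$, including $Q=P$.
\item[(c)] $G=\Gamma(p)$ for an admissible tropical plane $p$ on $P$.
\end{enumerate}
\end{theorem}

We call these graphs \emph{tropical blocks}. They include the graphs of Theorem~\ref{thm:stemple}
and the flag graphs, which come from the simplest tropical planes. Other planes give graphs of a
very different kind.

\begin{theorem}\label{thm:bounded}
For every prime power $q$ and every $N\ge1$ there is a geodetic block with
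\[
v=(q^2+q+1)\,q^{N-1}\Bigl(1+(q+1)\frac{q^N-1}{q-1}\Bigr)
\]
vertices and diameter between $3N+1$ and $4N+1$, in which every degree is $q+1$ or $2q$. For fixed
$q$ and $N\to\infty$ there are $2^{\Omega(v)}$ pairwise non-isomorphic such graphs.
\end{theorem}

Taking $q=2$, we see that the diameter in Problem~\ref{prob:large} is unbounded already at maximum
degree $4$, and that the finiteness suggested in Problem~\ref{prob:cubic} fails as soon as degree
$4$ is allowed. For tropical blocks we can also answer the remaining parts of these two problems.

\begin{theorem}\label{thm:regular}
A tropical block with $\delta\ge3$ has girth $3$. If it is regular, then it is a complete graph or
the flag graph of a projective plane.
\end{theorem}

For general geodetic blocks, Problem~\ref{prob:cubic} and the girth part of
Problem~\ref{prob:large} remain open. Our last result is independent of the others. It settles
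Problem~\ref{prob:three}, and gives the first examples known to us with $\delta\ge 3$ and girth
greater than $5$.

\begin{theorem}\label{thm:polarity}
For every $h\ge0$ there is a geodetic block of diameter $3$ with $\delta\ge2^{2h+1}$, and a
geodetic block of diameter $5$ and girth at least $7$ with $\delta\ge3^{2h+1}$.
\end{theorem}

\section{Geodetic Graphs and Tropical Planes}\label{sec:tropical}
This section is devoted to Theorem~\ref{thm:main}. We first define $\Gamma(p)$, then derive (c)
from (a), and then show that $\Gamma(p)$ is geodetic.

\subsection{The graph $\Gamma(p)$}
Call a tropical plane $p$ \emph{positive} if
\begin{equation}\label{eq:positive}
p(abc)+p(abd)+p(acd)>2p(bcd)\qquad\text{for all distinct }a,b,c,d.
\end{equation}
For $Q=\{a,b,c,d\}$ let $X_a=X_a^Q>0$ be half the difference between the two sides of
\eqref{eq:positive}, and define $X_b,X_c,X_d$ likewise. Direct substitution gives
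\begin{equation}\label{eq:X}
X_a+X_b+X_c=\tfrac32\,p(abc),\qquad
\frac{p(abc)+p(abd)-p(acd)}2=\frac{X_a+2X_b}3 .
\end{equation}
Hence, for fixed $a$, the function $(b,c)\mapsto p(abc)$ is a metric on $P\setminus\{a\}$ in which
all triangle inequalities are strict. Condition \eqref{eq:plucker} is the four-point condition
\cite{Buneman}, so this is the distance between the leaves of a unique metric tree $S_a$ with leaf
set $P\setminus\{a\}$. These are the trees of \cite{HJJS}. For every pair $a,b$ we identify the
leaf $b$ of $S_a$ with the leaf $a$ of $S_b$, and call the resulting point $m_{ab}$. This produces
a metric graph. Its \emph{segments} are the paths that join two branch points and have no branch
point in their interior.

We say that $p$ is \emph{admissible} if it is positive, every segment has integer length, and every
number $3p(abc)$ is an odd integer. In this case $\Gamma(p)$ is the graph obtained by dividing the
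segments into edges of length $1$. We make it a tree arrangement by taking $y_{ab}y_{ba}$ to be any
edge of the segment through $m_{ab}$. The graphs $G_Q$ do not depend on this choice, and
$|C_{abc}|=3p(abc)$. The six paths between the branch vertices of $G_Q$, $|Q|=4$, are its
\emph{sides}.

\begin{lemma}\label{lem:sides}
Let $p$ be admissible, $G=\Gamma(p)$ and $Q=\{a,b,c,d\}$. The branch vertex of $G_Q$ in $T_a$ lies
on the side $ab$ at distance $(X_a+2X_b)/3$ from $m_{ab}$. This side has length
$X_a+X_b<|C_{abc}|/2$. All $X_a$ lie in $\{\frac12,\frac32,\dots\}$, and $G_Q$ is geodetic.
\end{lemma}
\begin{proof}
The branch vertex is the median of the leaves $b,c,d$ of $S_a$, so the first two assertions follow
from \eqref{eq:X}. The number $X_b+X_c$ is an integer, and $X_a+X_b+X_c$ is half an odd integer.
Hence so is $X_a$, and Theorem~\ref{thm:stemple} applies.
\end{proof}

\begin{lemma}\label{lem:odd}
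A positive tropical plane whose values are odd integers is admissible. Consequently, every rational
tropical plane can be made admissible as stated in Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
The distance from a leaf $b$ of $S_a$ to any branch point has the form
$(p(abc)+p(abd)-p(acd))/2$, which is half an odd integer. So all segments have integer length.
Given a rational plane, scale it so that its values are even integers and add a large odd constant.
This preserves \eqref{eq:plucker} and ensures \eqref{eq:positive}.
\end{proof}

\begin{proposition}\label{prop:converse}
If $G$ is a tree arrangement satisfying (a), then $p(abc)=|C_{abc}|/3$ is an admissible tropical
plane and $G=\Gamma(p)$.
\end{proposition}
\begin{proof}
Let $Q=\{a,b,c,d\}$. By Theorem~\ref{thm:stemple} the sides of $G_Q$ have lengths $X_a+X_b$, with
all $X_a\in\{\frac12,\frac32,\dots\}$. Then $p(abc)=\frac23(X_a+X_b+X_c)$. It follows that $3p(abc)$
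is odd and that \eqref{eq:positive} and \eqref{eq:X} hold. On the side $ab$, mark the point at
distance $(X_a+2X_b)/3$ from the end in $T_a$. Its distance from the other end is $(X_b+2X_a)/3$,
so this rule is symmetric. The main step is to show that the mark does not depend on $c$ and $d$.

Let $t(a,b;c,d)$ be the signed distance from the mark to the midpoint of $y_{ab}y_{ba}$, measured
in the direction from $T_a$ to $T_b$. Put $\epsilon_a(b,c)=1+\dist_{T_a}(y_{ab},y_{ac})-p(abc)$.
Measuring both points from the branch vertex in $T_a$, we get
\[
2t(a,b;c,d)=\epsilon_a(b,c)+\epsilon_a(b,d)-\epsilon_a(c,d).
\]
For five distinct indices let
\[
\Delta(a,b,c,d,e)=2t(a,b;c,d)-2t(a,b;c,e)
=\epsilon_a(b,d)+\epsilon_a(c,e)-\epsilon_a(b,e)-\epsilon_a(c,d).
\]
By the first expression, $\Delta$ changes sign under the transposition $(ab)$. By the second, it
changes sign under $(bc)$ and $(de)$ and is invariant under $(bd)(ce)$. These permutations generate
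$S_5$, so $\Delta$ is alternating. In particular, the three terms of
\[
\Delta(a,b,c,d,e)+\Delta(a,b,d,e,c)+\Delta(a,b,e,c,d)
\]
are equal. By the first expression their sum is zero. Thus $\Delta=0$, and $t(a,b;c,d)$ depends
only on $a$ and $b$.

Consider the segment of $G$ that contains $y_{ab}y_{ba}$. Each of its ends is an end of the side
$ab$ for some $Q$, and marks lie in the interior of their sides. Therefore all marks for the pair
$a,b$ are one interior point $m_{ab}$ of this segment. Cutting $G$ at all the points $m_{ab}$ leaves
a metric tree for each $a$. In it, the distance from $m_{ab}$ to $m_{ac}$ is
$(X_a+2X_b)/3+(X_a+2X_c)/3=p(abc)$. Tree metrics satisfy the four-point condition, so $p$ is a
tropical plane. It is admissible, and $G=\Gamma(p)$.
\end{proof}

\subsection{Shortening walks in $\Gamma(p)$}
Fix an admissible $p$ and let $G=\Gamma(p)$. A geodesic of $G$ may visit many trees, and we do not
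attempt to find it explicitly. Instead we show that a local shortening procedure has a unique
outcome. The argument follows Newman's lemma \cite{Newman} and Buchberger's chain criterion
\cite{Buchberger}. For the relation between geodetic graphs and rewriting systems see Elder and
Piggott \cite{EP}.

A \emph{long arc} is a path of $k+1$ edges along a basic cycle of length $2k+1$. A \emph{detour} in
a walk is a subwalk that is either a long arc or a backtrack $(u,w,u)$. To \emph{shorten} a detour
is to replace the long arc by the other $k$ edges of its cycle, or the backtrack by $(u)$. A walk
with no detours is \emph{terminal}.

\begin{lemma}\label{lem:four}
If $|Q|=4$, every walk in $G_Q$ can be transformed, by shortening detours inside $G_Q$, into the
geodesic of $G_Q$ between its ends.
\end{lemma}
\begin{proof}
We work in the geodetic graph $G_Q$. It suffices to show that a minimal non-geodesic walk
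$(v_0,\dots,v_{k+1})$ contains a detour. Here $\dist(v_0,v_k)=\dist(v_1,v_{k+1})=k\ge1$, and
$\dist(v_0,v_{k+1})$ is $k-1$ or $k$. In the first case the geodesic from $v_0$ to $v_k$ passes
through $v_{k+1}$, so $v_{k+1}=v_{k-1}$ and we have a backtrack. In the second case the geodesic
from $v_0$ to $v_{k+1}$ avoids $v_1$. By uniqueness of geodesics it avoids $v_2,\dots,v_k$ as well.
Together with our walk it forms a cycle of length $2k+1$. This cycle is basic, since the three
other cycles of $G_Q$ have even length $2\sum_{a\in Q}X_a$.
\end{proof}

The next lemma handles the only interaction between detours that involves five trees.

\begin{lemma}\label{lem:five}
Let $C,C'$ be basic cycles with exactly one common index.
\begin{enumerate}
\item The intersection $C\cap C'$ is empty or is a path shorter than half of either cycle.
\item Suppose that a walk $W$ contains long arcs $A$ of $C$ and $A'$ of $C'$ that share a step of
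$W$. Then $W$ contains a long arc of a basic cycle that has two indices in common with $C$ and two
with $C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a$ be the common index. Then $I=C\cap C'$ is the intersection of two paths in $T_a$, and we
may assume that it contains an edge. Orient $I$ and extend the orientation to both cycles. Name the
indices so that $C=C_{abc}$ runs from $T_b$ through $I$ to $T_c$, and $C'=C_{ade}$ runs from $T_e$
through $I$ to $T_d$. In $S_a$ the paths from $b$ to $c$ and from $e$ to $d$ traverse $I$ in the
same direction, whence
\begin{equation}\label{eq:quartet}
p(abe)+p(acd)<p(abc)+p(ade).
\end{equation}
The last vertex of $I$ is the median of $b,c,d$ in $S_a$. So the side $ab$ of $G_{\{a,b,c,d\}}$ is
a path $J\subseteq C$ that starts at some $\mu\in T_b$ and ends with $I$. Likewise, the first vertex
of $I$ is the median of $b,d,e$, and the side $ad$ of $G_{\{a,b,d,e\}}$ is a path $J'\subseteq C'$
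that starts with $I$ and ends at some $\nu\in T_d$. By Lemma~\ref{lem:sides} we have $|J|<|C|/2$
and $|J'|<|C'|/2$. This proves the first part.

For the second part, orient $I$ as $W$ traverses the common steps of $A$ and $A'$. By the first
part neither arc contains the other, so we may assume that $A$ starts and ends earlier than $A'$.
Then $A$ ends in $I$ and $A'$ starts in $I$. Since $|A|>|J|$, the arc $A$ contains the part of $J$
from $\mu$ to the end of $A$. Similarly, $A'$ contains the part of $J'$ from the start of $A'$ to
$\nu$. Hence $W$ contains the path $J\cup J'$ from $\mu$ to $\nu$.

Both $J$ and $J'$ lie on $C_{abd}$. Cutting their union at $m_{ab}$ and $m_{ad}$, we find that its
length is
\[
\frac{p(abc)+p(abd)-p(bcd)}2+p(abd)+\frac{p(ade)+p(abd)-p(bde)}2 .
\]
This exceeds $|C_{abd}|/2=\frac32p(abd)$ if and only if
\begin{equation}\label{eq:goal}
p(bcd)+p(bde)<p(abc)+p(abd)+p(ade).
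\end{equation}
Two instances of \eqref{eq:positive} read
\[
2p(bcd)<p(abc)+p(abd)+p(acd),\qquad 2p(bde)<p(abd)+p(abe)+p(ade).
\]
Adding them and applying \eqref{eq:quartet} gives \eqref{eq:goal}. So $W$ contains a long arc of
$C_{abd}$.
\end{proof}

\begin{proposition}\label{prop:geodetic}
The graph $G=\Gamma(p)$ is geodetic, and its basic cycles are isometric subgraphs.
\end{proposition}
\begin{proof}
We first show, by induction on $|W|$, that repeated shortening leads from a walk $W$ to only one
terminal walk $W^*$. Call two detours $A,A'$ of $W$ \emph{equivalent} if the walks obtained by
shortening $A$ and by shortening $A'$ lead to the same terminal walk. By induction this is a
well-defined equivalence relation. We must show that all detours are equivalent, and there are three
cases.
\begin{enumerate}
\item $A$ and $A'$ share no step. Shortening both, in either order, gives the same walk.
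\item $A$ and $A'$ share a step, and either one of them is a backtrack or they are long arcs of
cycles with at least two common indices. A backtrack uses a single edge, and every edge lies on a
basic cycle. So the subwalk $A\cup A'$ and both of its shortened versions lie in one $G_Q$ with
$|Q|=4$. By Lemma~\ref{lem:four} both versions can be shortened further to the same path.
\item $A$ and $A'$ share a step and are long arcs of cycles with exactly one common index.
Lemma~\ref{lem:five} provides a third detour, which is equivalent to both by the first two cases.
\end{enumerate}
Basic cycles with no common index are disjoint, so these cases are exhaustive.

Now attach a disc to every basic cycle. The resulting complex is simply connected, because
contracting each $T_a$ turns it into the $2$-skeleton of a simplex. Hence any two walks with the
same ends differ by a sequence of insertions and deletions of backtracks and of closed walks that
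go once around a basic cycle. Each of these can be shortened to a single vertex, so none of the
operations changes $W^*$. Thus there is only one terminal walk between two given vertices. Every
geodesic is terminal, and therefore $G$ is geodetic.

Two distinct basic cycles meet in less than half of either, by Lemmas~\ref{lem:sides} and
\ref{lem:five}. So an arc shorter than half of a basic cycle is terminal, and is a geodesic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first two assertions are Proposition~\ref{prop:geodetic} and Lemma~\ref{lem:odd}. Condition (c)
implies (a) by Lemma~\ref{lem:sides}, and (a) implies (c) by Proposition~\ref{prop:converse}. If
$G$ satisfies (a), then so does each tree arrangement $G_Q$, which is therefore geodetic. So (a)
implies (b), and the converse is trivial.
\end{proof}

\subsection{A criterion and some examples}
In the rest of the paper we use Theorem~\ref{thm:main} in the following form.

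\begin{corollary}\label{cor:r}
Let $G$ be a tree arrangement on $P$, and let $r$ be an integer-valued function on the $3$-subsets
of $P$ such that for all distinct $a,b,c,d$
\begin{gather}
\dist_{T_a}(y_{ab},y_{ac})=2r(abc),\label{eq:r1}\\
r(abd)+r(acd)+r(bcd)\ge2r(abc).\label{eq:r2}
\end{gather}
Then $G=\Gamma(2r+1)$ is a tropical block. Conversely, every tropical block with $\delta\ge3$ is of
this form.
\end{corollary}
\begin{proof}
Attach to $T_a$ an edge of length $\frac12$ at $y_{ab}$ for each $b$. The distances between the new
leaves are given by $p=2r+1$, so $p$ satisfies \eqref{eq:plucker}. Condition \eqref{eq:r2} is
equivalent to positivity, and Lemma~\ref{lem:odd} applies.

Conversely, if $\delta(\Gamma(p))\ge3$ then every segment is a single edge. By
Lemma~\ref{lem:sides}, $m_{ab}$ is at distance at least $\frac12$ from both ends of $y_{ab}y_{ba}$,
so it is the midpoint. Hence $p(abc)=1+\dist_{T_a}(y_{ab},y_{ac})$ is an integer. It is odd because
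$3p(abc)$ is, and we take $r=(p-1)/2$.
\end{proof}

Here are three examples.
\begin{enumerate}
\item The planes $p(abc)=\frac23(X_a+X_b+X_c)$ give the graphs of Theorem~\ref{thm:stemple}.
\item Let $P$ be the point set of a linear space with more than one line. Put $r=0$ on collinear
triples and $r=1$ on all others. Then $T_a$ is a star whose leaves are the lines through $a$, and we
obtain the flag graph. Condition \eqref{eq:r2} holds because a fourth point lies on at most one side
of a triangle.
\item Let $\Lambda$ be a tree with leaf set $P$, $|P|=n$, whose inner vertices have degree $3$. Let
$r(abc)$ be the number of edges in the subtree spanned by $a,b,c$. Each of these edges lies in at
least two of the subtrees spanned by $abd$, $acd$ and $bcd$, which gives \eqref{eq:r2}. To obtain
$T_a$, delete $a$ from $\Lambda$ and lengthen the edge at every other leaf $b$ by
$\dist_\Lambda(a,b)$. The resulting geodetic block is a subdivision of a cubic graph on $n(n-3)$
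vertices. Thus infinitely many cubic graphs have geodetic subdivisions that are blocks.
\end{enumerate}

\section{Geodetic blocks of bounded degree}\label{sec:bounded}
In this section we prove Theorem~\ref{thm:bounded}. All the trees $T_a$ will be copies of one
regular tree of depth $N$. Their indices are grouped into clusters, one for each point of a
projective plane. Trees in different clusters are joined at their leaves, and trees in the same
cluster at inner vertices.

\subsection{Balls in a tree as projective spaces}
Let $\TT$ be the infinite $(q+1)$-regular tree, rooted at $o$. We write $|\sigma|$ for the depth of
a vertex $\sigma$ and $\sigma^-$ for its parent. The \emph{ball} $B(\sigma,s)$ is the set of vertices
at distance $s,s-2,s-4,\dots$ from $\sigma$, and $B(\sigma,-1)=\emptyset$. We need two elementary
properties.
\begin{enumerate}
\item[(B1)] For $s\ge1$, the ball $B(\sigma,s)$ is the union of the $q+1$ balls $B(\tau,s-1)$, where
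$\tau$ is a neighbor of $\sigma$. Any two of these meet in $B(\sigma,s-2)$, and every ball properly
contained in $B(\sigma,s)$ lies in one of them.
\item[(B2)] A subset of $B(o,M)$ of diameter $2s$ lies in $B(\tau,s)$, where $\tau$ is the midpoint
of a farthest pair. One vertex of this pair has depth $|\tau|+s$, and so
$B(\tau,s)\subseteq B(o,M)$.
\end{enumerate}
A \emph{coordinatization} of $B(\sigma,s)$ is a bijection with the points of the $s$-dimensional
projective space over $\FF_q$ that maps every ball $B(\tau,s')\subseteq B(\sigma,s)$ onto a subspace
of dimension $s'$.

\begin{lemma}\label{lem:coord}
Every ball has a coordinatization. In any coordinatization, the points of a projective line are at
equal distances from each other in $\TT$.
\end{lemma}
\begin{proof}
We show by induction on $s$ that if $\tau$ is a neighbor of $\sigma$, then every coordinatization of
$B(\tau,s-1)$ extends to $B(\sigma,s)$. This is trivial for $s=0$. For $s\ge1$, the given
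coordinatization restricts to one of $B(\sigma,s-2)$, with an underlying vector space $V$ of
dimension $s-1$. By induction the latter extends to $B(\tau',s-1)$ for every other neighbor $\tau'$
of $\sigma$. We now have $q+1$ vector spaces of dimension $s$, each containing $V$. Identify them,
by linear maps that fix $V$, with the $q+1$ hyperplanes of $V\oplus\FF_q^2$ that contain $V$. By
(B1) this is a coordinatization of $B(\sigma,s)$.

Next, let $u,w$ be two points at distance $2s>0$, with midpoint $\tau$. They lie in different
hyperplanes $B(\tau',s-1)$ of the subspace $B(\tau,s)$, and outside the common part $B(\tau,s-2)$.
The line through $u$ and $w$ therefore has one point in each of these $q+1$ hyperplanes, and misses
the common part. So its points are at distance $s$ from $\tau$ in different directions, and their
mutual distances are $2s$.
\end{proof}

\subsection{The construction}
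Fix $N\ge1$. Coordinatize $B(o,N-2)$ by the vector space $U=\FF_q^{N-1}$, and write
$\langle u\rangle$ for the vertex that corresponds to a nonzero $u\in U$. For $|\sigma|\le N-1$ let
$U_\sigma$ be the subspace of $U$ that corresponds to the ball $B(\sigma,N-2-|\sigma|)$. Then
$U_o=U$ and $\dim U_\sigma=N-1-|\sigma|$. If $\sigma\ne o$, then $U_\sigma$ is a hyperplane of
$U_{\sigma^-}$.

The index set $P$ is a disjoint union of copies of $U$, called \emph{clusters}, one for each point
of a projective plane of order $q$. We define subsets of $P$ called \emph{tubes}, of depths
$i=1,\dots,N$. A tube of depth $i$ is a union of $q+1$ \emph{groups}, which lie in different
clusters. Each group is labeled by a vertex $\sigma$ of depth $i$, and is a coset of $U_{\sigma^-}$.

\paragraph{Depth $1$.} Each line of the plane gives a tube, whose groups are the clusters on that
line. A cluster lies in $q+1$ such tubes, and we use the $q+1$ children of $o$, in any order, as its
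labels in these tubes.

\paragraph{From depth $i<N$ to depth $i+1$.} Consider a tube of depth $i$. A group labeled $\sigma$
splits into $q$ cosets of $U_\sigma$, which we call its \emph{parts}. Delete a point from a
projective plane of order $q$. Identify the groups with the $q+1$ lines through that point, and the
parts of each group with the remaining points of its line. Each of the other $q^2$ lines selects one
part from every group, and the union of these parts is declared a tube of depth $i+1$. Two parts from
different groups lie in exactly one new tube. A part of a group labeled $\sigma$ lies in $q$ new
tubes, and we use the $q$ children of $\sigma$, in any order, as its labels in them.

\medskip
By induction on the depth, the following hold. For $a\in P$ and $1\le|\sigma|\le N$ there is exactly
one tube $D(a,\sigma)$ in which the group of $a$ is labeled $\sigma$. These tubes decrease as
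$\sigma$ moves away from the root. Two indices in different clusters lie together in exactly one tube
of each depth. The groups of depth $N$ are single indices.

For each $a$ let $T_a$ be a copy of the subtree of $\TT$ on the vertices of depth at most $N$. Put
\[
y_{ab}=\begin{cases}
\langle b-a\rangle & \text{if $a$ and $b$ are in the same cluster,}\\
\text{the leaf $\sigma$ with $b\in D(a,\sigma)$} & \text{otherwise.}
\end{cases}
\]
Let $G$ be the union of the trees $T_a$ and the edges $y_{ab}y_{ba}$. A leaf of $T_a$ is equal to
$y_{ab}$ for $q$ indices $b$, and a vertex of $B(o,N-2)$ for $q-1$ indices. No other vertex is of
this form. So $G$ is a tree arrangement, the vertices of $B(o,N-2)$ have degree $2q$, and all others
have degree $q+1$. The number of vertices is as stated in Theorem~\ref{thm:bounded}. For $q=2$ and
$N=1,2,3$ it is $28$, $140$ and $616$.

\subsection{Properties of the construction}
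\begin{lemma}\label{lem:tube}
Let $b\ne a$ and $1\le|\sigma|=i\le N$. Then $b\in D(a,\sigma)$ if and only if
$y_{ab}\in B(\sigma,N-i)$.
\end{lemma}
\begin{proof}
The ball $B(\sigma,N-i)$ consists of the descendants of $\sigma$ of depth $N$ and of the ball
$B(\sigma^-,N-i-1)$. (We count $\sigma$ among its own descendants.) If $b$ is not in the cluster of
$a$, then $b\in D(a,\sigma)$ exactly when the leaf $y_{ab}$ descends from $\sigma$. Otherwise
$b\in D(a,\sigma)$ means that $b-a\in U_{\sigma^-}$, that is, $y_{ab}\in B(\sigma^-,N-i-1)$.
\end{proof}

\begin{lemma}\label{lem:sym}
The integer $r(abc)=\frac12\dist_{T_a}(y_{ab},y_{ac})$ is symmetric in $a,b,c$.
\end{lemma}
\begin{proof}
It is an integer because both vertices lie in $B(o,N)$. If $a,b,c$ are in one cluster, then
$\langle b-a\rangle,\langle c-a\rangle,\langle c-b\rangle$ either coincide or are three points of a
line, and Lemma~\ref{lem:coord} applies.

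Otherwise let $i$ be the largest depth of a tube that contains $a,b,c$, with $i=0$ if there is none.
We claim that $r(abc)=N-i$. We may assume that $b$ is not in the cluster of $a$. For $1\le j\le N$
let $\sigma_j$ be the ancestor of the leaf $y_{ab}$ at depth $j$, so that $D(a,\sigma_j)$ is the tube
of depth $j$ containing $a$ and $b$. A vertex of $B(o,N)$ lies in $B(\sigma_j,N-j)$ if and only if
its distance from $y_{ab}$ is at most $2(N-j)$. Indeed, both conditions hold for descendants of
$\sigma_j$, and the path from any other vertex to $y_{ab}$ passes through $\sigma_j$. By
Lemma~\ref{lem:tube}, then, $c\in D(a,\sigma_j)$ if and only if $r(abc)\le N-j$. Since
$r(abc)\le N$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:ineq}
The function $r$ satisfies \eqref{eq:r2}.
\end{lemma}
\begin{proof}
Let $s=\max\{r(abd),r(acd),r(bcd)\}$. We first show that $r(abc)\le s$. By (B2), the vertices
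$y_{da},y_{db},y_{dc}$ lie in a ball $B(\tau,s)\subseteq B(o,N)$.

If this ball is contained in $B(o,N-2)$, then all four indices are in one cluster, and
$a-d,b-d,c-d$ lie in the subspace of $U$ that corresponds to the ball. So do $b-a$ and $c-a$, and
hence $r(abc)\le s$. Otherwise $|\tau|=N-s$. The case $s=N$ is trivial. If $s<N$, then $a,b,c$ lie in
the tube $D(d,\tau)$ by Lemma~\ref{lem:tube}. This tube equals $D(a,\tau')$ for some $\tau'$ of the
same depth. The same lemma gives $y_{ab},y_{ac}\in B(\tau',s)$, and again $r(abc)\le s$.

By symmetry we may now assume that $r(bcd)\ge r(abc)$. The triangle inequality in $T_a$ gives
$r(abd)+r(acd)\ge r(abc)$, and we add the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By Lemmas~\ref{lem:sym} and \ref{lem:ineq} and Corollary~\ref{cor:r}, $G$ is a geodetic block. Any
two of its trees have diameter $2N$ and are joined by an edge, so $G$ has diameter at most $4N+1$.
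Three indices from non-collinear clusters give a basic cycle of length $6N+3$. It is isometric by
Proposition~\ref{prop:geodetic}, so the diameter is at least $3N+1$.

It remains to count. Let $N\ge4$, and fix all the choices made before the labels of depth $N-2$ are
assigned. There are $(q^2+q+1)q^{2N-8}$ tubes of depth $N-3$. Each has $q(q+1)$ parts, and for each
part the labels can be assigned in $q!\ge2$ ways. Since $v\le(q^2+q+1)(q+1)q^{2N-1}$, this gives at
least $2^{v/q^6}$ assignments. Different assignments yield different functions $r$. Indeed, if $a$
and $b$ are in different clusters, the ancestor of $y_{ab}$ at depth $N-2$ is $\langle c-a\rangle$,
where $c$ is any index in the cluster of $a$ with $r(abc)=1$.

The vertices of the form $y_{ab}$ are exactly those that have degree $2q$ or lie in a triangle. The
edges $y_{ab}y_{ba}$ are exactly those that join two such vertices. So an isomorphism between two of
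our graphs maps trees to trees, and induces a permutation of $P$ that carries one function $r$ to the
other. An isomorphism class thus accounts for at most $|P|!=2^{o(v)}$ assignments, as
$|P|=O(\sqrt v)$.
\end{proof}

\section{Regular tropical blocks}
We turn to Theorem~\ref{thm:regular}. Let $G$ be a tropical block with $\delta(G)\ge3$, let $r$ be as
in Corollary~\ref{cor:r}, and put $R=\max r$. If $R=0$, then every tree is a single vertex and $G$ is
complete. From now on $R\ge1$.

We say that $b$ is \emph{attached} at the vertex $y_{ab}$ of $T_a$. Two indices $a,b$ are \emph{far}
if $r(abc)=R$ for some $c$. If $a$ is far from some index, then $T_a$ has diameter $2R$, and we root
it at its center. By \eqref{eq:r1}, indices are attached only at depths congruent to $R$ modulo $2$.
The indices far from $a$ are those attached at depth $R$, and the vertices of this depth are leaves.
As $\delta(G)\ge3$, at least two indices $b,c$ are attached at such a leaf. Then $r(abc)=0$ and
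$|C_{abc}|=3$, which proves the first part of the theorem.

Assume now that $G$ is $(q+1)$-regular, where $q\ge2$ is any integer. The \emph{line} $L(a,b)$
consists of $a$ and all indices attached at $y_{ab}$. Equivalently, it consists of $a$, $b$ and all
$c$ with $r(abc)=0$. It follows that a line is determined by any two of its elements. Moreover,
\begin{equation}\label{eq:line}
\text{if $x$ is not on a line $L$, then $r(xbc)$ is the same for all distinct $b,c\in L$,}
\end{equation}
since $y_{bc}$ does not depend on $c\in L\setminus\{b\}$. The line through a far pair has $q+1$
elements.

Suppose that $r(abc)=R$. By \eqref{eq:line} the $q+1$ elements of $L(b,c)$ are attached in $T_a$ at
mutual distances $2R$. So the root of $T_a$ has exactly $q+1$ children, and the \emph{branch} below
each of them reaches depth $R$.

\begin{claim}\label{claim:grand}
Let $R\ge2$, let $a,b$ be far, and let $z$ and $g$ be the parent and grandparent of $y_{ab}$. Then
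$g$ is not the root, and $z$ is its only child. Exactly $q-1$ indices are attached at $g$, and exactly
$q^2$ at the children of $z$.
\end{claim}
\begin{proof}
By parity nothing is attached at $z$. So $z$ has $q$ children, and each of them is a leaf carrying
the $q$ other elements of a line through $a$. The same holds in $T_b$. Let $L$ be one of the $q-1$
lines through $b$ that correspond to the siblings of $y_{ba}$. Each of the $q$ indices
$c\in L\setminus\{b\}$ has $r(abc)=1$. In $T_a$ it is therefore attached at $g$ or at one of the
$q-1$ siblings of $y_{ab}$. Two lines share at most one element, so each sibling takes at most one
such $c$, and some $c$ is attached at $g$.

The lines $L$ meet only in $b$, so at least $q-1$ indices are attached at $g$. But $g$ has degree
$q+1$ in $G$, and has at least two neighbors in $T_a$. Hence equality holds in both bounds. The root
has $q+1\ge3$ neighbors in $T_a$, so $g$ is not the root.
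\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Suppose that $R\ge2$. Among all branches of all the rooted trees, choose one with the least number
$f$ of indices attached at depth $R$. Say that it belongs to $T_b$, and let $a$ be one of these $f$
indices. In $T_a$, consider the $q$ branches that do not contain $y_{ab}$. They carry at least $qf$
indices at depth $R$. Let $E$ be the set of indices attached at the grandparents of their leaves of
depth $R$. By Claim~\ref{claim:grand}, these grandparents lie in the same $q$ branches, and
\[
|E|\ge\frac{q-1}{q^2}\,qf=\frac{(q-1)f}q .
\]

Let $e\in E$, and let $c$ be attached two levels below $y_{ae}$. Then $r(ace)=1$, $r(abe)=R-1$ and
$r(abc)=R$. By \eqref{eq:r2} we get $r(bce)=R$, so $e$ is far from $b$. Since $r(abe)<R$, the indices
$e$ and $a$ are attached in the same branch of $T_b$.

The indices in $E\cup\{a\}$ are attached at distinct leaves of that branch. Indeed, $r(abe)>0$ for
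$e\in E$. If $r(bee')=0$ for distinct $e,e'\in E$, then \eqref{eq:line} gives
$r(aee')=r(abe)=R-1$. This is impossible, as $y_{ae}$ and $y_{ae'}$ have depth $R-2$. Each of these
leaves carries $q$ indices, so
\[
f\ge q(|E|+1)\ge(q-1)f+q>f,
\]
a contradiction.

Hence $R=1$. If $a$ is far from some index, then $T_a$ is a star with $q+1$ leaves, and all other
indices are attached at its leaves. So every index is far from $a$, and the same description holds
for every tree. Every line thus has $q+1$ elements, and every index is on $q+1$ lines. The lines form
a projective plane of order $q$, and $G$ is its flag graph.
\end{proof}

\section{Geodetic blocks of diameter 3 and 5}
The graphs of Theorem~\ref{thm:polarity} are the polarity graphs of generalized quadrangles and
hexagons. They are familiar from the degree-diameter problem \cite{Delorme}, and their short cycles
were studied in \cite{LUW,BH}. We have not seen it noted that they are geodetic. The argument is the
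same as for polarity graphs of projective planes, which are known examples of diameter $2$ \cite{BB}.

We use the following result of Tits; see \cite[Chapter 7]{VM}. Let $m=4$ and $q=2^{2h+1}$, or let
$m=6$ and $q=3^{2h+1}$. Then there is a $(q+1)$-regular bipartite graph $H$ of diameter $m$ and girth
$2m$, with $1+q+\dots+q^{m-1}$ vertices on each side, that has an automorphism $\theta$ of order $2$
exchanging the sides.

\begin{proof}[Proof of Theorem~\ref{thm:polarity}]
Let $V$ be one side of $H$. Define a graph $G$ on $V$ by joining distinct $u,w$ when $u$ is adjacent
to $\theta w$ in $H$. This relation is symmetric, and every degree is $q$ or $q+1$. A walk
$v_0,v_1,v_2,\dots$ of $G$ lifts to the walk $v_0,\theta v_1,v_2,\dots$ of $H$.

For $u,w\in V$ the distance in $H$ from $u$ to $\theta w$ is odd, hence at most $m-1$. Project a
shortest path to $V$ and omit consecutive repetitions. This shows that $\dist_G(u,w)\le m-1$. Two
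distinct paths of $G$ with the same ends and the same length $k\le m-1$ would lift to two such paths
in $H$, contrary to its girth. So $G$ is geodetic, and has no even cycle of length at most $2m-2$. A
cycle of odd length $k\le m-1$ through $u$, traversed in its two directions, would lift to two paths
of length $k$ from $u$ to $\theta u$. Hence the girth of $G$ is at least $m+1$.

The number of vertices within distance $m-2$ of a given vertex is at most
\[
1+(q+1)(1+q+\dots+q^{m-3})=2(1+q+\dots+q^{m-3})+q^{m-2}<|V|.
\]
Thus $G$ has diameter $m-1$, and every vertex is at distance $m-1$ from some other vertex. A cut
vertex with this property would force the diameter to be at least $m$. So $G$ is $2$-connected.
\end{proof}

In particular, $q=8$ gives a geodetic block of diameter $3$ on $585$ vertices with $\delta\ge8$, and
$q=3$ gives one of girth at least $7$ on $364$ vertices with $\delta\ge3$.

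\section{Discussion}
By Theorem~\ref{thm:main}, any solution of Ore's problem has to accommodate all combinatorial types
of tropical planes, and Theorem~\ref{thm:bounded} shows that a bound on the degrees does not make the
list short. Several questions remain.
\begin{enumerate}
\item By Theorem~\ref{thm:regular}, a fourth cubic geodetic block would not be tropical. Is there one?
More generally, is the diameter of regular geodetic blocks of degree at least $3$ bounded?
\item Is there a geodetic block with $\delta\ge3$ and girth at least $9$? Such a graph would not be
tropical either.
\item The Petersen graph is a geodetic tree arrangement, whose trees are the edges of a perfect
matching. It has girth $5$, so it is not tropical. Which other geodetic tree arrangements fail
condition (a) of Theorem~\ref{thm:main}?
\item Flag graphs of projective planes are the first members of the family in
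Section~\ref{sec:bounded}. Do the polarity graphs also belong to infinite families of bounded degree?
\end{enumerate}

\end{document}
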